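\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\MAX}{\text{MAX}}
\newcommand{\Ro}{R_\text{out}}
\newcommand{\Ri}{R_\text{in}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\tr}{tr}

\title{The arrow of time and the protection of non-isometric codes\\ for the black hole interior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the backwards-forwards holographic map, in its post-selection form and with arbitrary interior interactions, preserves inner products even for states that are prepared using the black hole's own dynamics, as long as that dynamics is only run forwards in time. For Haar random dynamics and a black hole with $|B|$ microstates, an observer with $T$ forwards runs and unlimited computing power incurs an error of order $T/|B|+|B|^{-1/2}$. With heralding allowed, both terms are attained, and exact null states first become available at $T$ of order $|B|$. In contrast, a single time-reversed run prepares a state whose norm is amplified exponentially. After the Page time this holds for every linear holographic map that represents operations on the radiation even approximately. No such map is therefore protected against all simple states when the fundamental dynamics has polynomial complexity. For random circuit dynamics we find that the complexity at which the code breaks down is linear in the size of the circuit, up to polynomial factors in the initial entropy.
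\end{abstract}

\section{Introduction}

Black hole evaporation \cite{hawking} is a demanding test for any account of how spacetime emerges from quantum gravity. Outside horizons, the AdS/CFT correspondence \cite{maldacena} supplies a holographic map that embeds bulk states in the boundary theory as a quantum error-correcting code \cite{adh}. Such an embedding preserves inner products. No map can do the same for the interior of an old black hole, whose semiclassical \emph{effective description} has far more states than the $|B|$ microstates of its \emph{fundamental description}.

Akers, Engelhardt, Harlow, Penington, and Vardhan (PHEVA, in the abbreviation of \cite{dh1}) proposed that the map is non-isometric, and that this is hidden by computational complexity \cite{pheva}. For a map built from one Haar random unitary and post-selection, they proved that the inner products of all states of subexponential complexity are preserved to exponential precision. They also built a version of the map out of the evaporation dynamics. Kim and Preskill added an interacting infaller and found only small violations of unitarity, for Haar random or pseudorandom dynamics \cite{kp}.

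DeWolfe and Higginbotham then incorporated general interior interactions in their backwards-forwards map \cite{dh1}. It is equivariant, and on states that form dynamically from infalling matter it is exactly unitary and gives no computational speedup. They left open its action on generic states, and asked whether PHEVA's complexity results survive the interactions or constrain them. In a sequel they showed that the post-selection form of the map preserves the inner product of a fixed pair of generic states on average, with exponentially small fluctuations \cite{dh2}.

These guarantees for generic states share an assumption: the states, or the list from which they are drawn, are fixed before the dynamics is sampled (see also \cite{kar}). But the dynamics is a law of nature, and an experimenter can use it. She can form other black holes, let them evaporate, and build her state out of the products. If the dynamics is Haar random, such a state has exponential gate complexity and is correlated with the map, so the existing bounds do not apply. If the dynamics has polynomial complexity, it is itself one of the simple operations that the code is meant to withstand. The concern is real, since Kim and Preskill found that an infaller of exponential complexity can violate unitarity substantially \cite{kp}.

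We show that the outcome depends on the direction in which the dynamics is run. States prepared with $T$ forwards runs have their inner products preserved up to an error of order $T/|B|+|B|^{-1/2}$, however much computation is done between runs and whatever the interior interactions are. The bound extends to high moments and is optimal. It implies that all subexponential states are protected simultaneously, which answers the question of \cite{dh1} for a larger class of states than was asked about. On the other hand, one time-reversed run destroys the protection, and no change of the linear holographic map can restore it. For random circuit dynamics the two results together locate the complexity at which the code fails.

Query access to black hole dynamics has been studied for other tasks: learning the dynamics \cite{ye}, inverting a post-selected map \cite{wx}, and decoding the radiation \cite{cm}. The closest of these is the work of Cochran and Mantri \cite{cm}, who show that $T$ forwards queries distinguish the radiation from a maximally mixed state with advantage $O(T/|B|)$. Such a bound does not control the holographic map, whose norms are post-selection probabilities multiplied by an exponentially large factor. Indeed, they find that the radiation also withstands conjugate queries, while we find that the code does not. The usefulness of the conjugate dynamics is known from the Yoshida--Kitaev decoder \cite{yk} and from the query separations of \cite{twz}. The treatment of unitary queries as polynomials, to be averaged with Weingarten calculus, appears in \cite{sy}.

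In section~\ref{sec:review} we recall the two descriptions and the map between them. Section~\ref{sec:forwards} proves the bound for forwards runs and shows that it is optimal. Section~\ref{sec:complexity} treats circuits chosen with knowledge of the dynamics, time-reversed runs and efficient dynamics, and then returns to the questions of Kim and Preskill. We conclude in section~\ref{sec:conc}.

\section{Review of the backwards-forwards holographic map}\label{sec:review}

We use the qudit model of \cite{pheva,dh1}. Qudits have dimension $q\geq2$, and $|A|$ denotes the dimension of a system $A$.

\subsection{Two descriptions and their dynamics}

Both descriptions share a reservoir, made of infalling modes $\Ri$ and outgoing radiation $\Ro$. In the fundamental description, a unitary $U_0$ forms the black hole from $m_0$ infalling qudits and $n_0-m_0$ qudits in a fixed state $|\psi\rangle_f$. At each step $s\geq1$, a unitary $U_s$ acts on the black hole and one more infalling qudit. It emits two qudits into $\Ro$ and leaves a black hole of dimension $b_s=q^{n_0-s}$. We fix a time $1\leq t\leq n_0$, write $B$ for the black hole at that time, and write $I$ for the $m_0+t$ qudits that have fallen in. The fundamental evolution is the isometry
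\begin{equation}
W=U_t\cdots U_1U_0|\psi\rangle_f\;:\;I\to B\Ro\,.
\end{equation}

In the effective description, the infalling qudits become interior modes $\ell$. Each step also creates two maximally entangled Hawking pairs, with one member of each pair in $\Ro$ and the other in an interior system $r$. A unitary $\hat U_s$ describes the interactions behind the horizon at step $s$. Their product is a unitary $\hat U:Ir\to\ell r$, and the effective evolution is the isometry
\begin{equation}
\hat W=\hat U\,|\MAX\rangle_{r,\Ro}\;:\;I\to\ell r\Ro\,.
\end{equation}
Here $|\ell|=|I|=q^{m_0+t}$ and $|r|=|\Ro|=q^{2t}$. States in the range of $\hat W$ are called \emph{dynamically generated}. A \emph{generic} state is any state of the effective Hilbert space.

\subsection{The holographic map}

The backwards-forwards map undoes the effective dynamics and then applies the fundamental dynamics. In its post-selection form \cite{dh1,dh2}, it ends by projecting the emitted radiation $\Ro'$ and the partners $r$ onto the maximally entangled state:
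\begin{equation}\label{eq:V}
V=|r|\,\langle\MAX|_{r,\Ro'}\,W\,\hat U^\dagger\;:\;\ell r\to B\,,
\qquad
V\hat U|i\rangle|x\rangle_r=\sqrt{|r|}\,\langle x|_{\Ro'}W|i\rangle\,.
\end{equation}
It acts as the identity on the reservoir and on any reference system, and we usually leave this factor implicit. From \eqref{eq:V} one reads off
\begin{equation}\label{eq:basic}
V\hat W=W\,,\qquad \tr V^\dagger V=|\ell||r|\,,\qquad \|V\|\leq|r|\,.
\end{equation}
The first relation is equivariance, and it shows that $V$ is exactly isometric on dynamically generated states. Interactions in the reservoir commute with $V$.

The post-selection can be carried out one step at a time. If $r_s$ and $R'_s$ are the partners and the radiation of step $s$, then
\begin{equation}\label{eq:factor}
V=v_t\cdots v_1v_0\,\hat U^\dagger\,,\qquad v_0=U_0|\psi\rangle_f\,,\qquad v_s=q\sum_x\langle x|_{r_s}\langle x|_{R'_s}U_s\,.
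\end{equation}
The first factor $v_0$ is an isometry, while the others are not.

\section{The holographic map on ``forwards-prepared'' states}\label{sec:forwards}

In this section $U_1,\dots,U_t$ are independent Haar random unitaries, and $\E$ denotes the average over them. The formation unitary $U_0$, the state $|\psi\rangle_f$ and the interactions $\hat U$ are arbitrary, but do not depend on $U_1,\dots,U_t$.

\subsection{Preparing states with the fundamental dynamics}

Let $E$ denote the reservoir together with a reference system of any finite size. Consider an experimenter who prepares a state of $\ell rE$ and may apply each $U_s$ up to $T$ times, to any registers and in any order. In between she may apply any operations that do not depend on the $U_s$. Each use contributes one matrix element of $U_s$ to every amplitude, and never its complex conjugate. This motivates the following definition.

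A \emph{$T$-forwards preparation} is a function $F(U_1,\dots,U_t)$ with values in $\ell rE$, whose components are polynomials in the matrix elements of the $U_s$, without complex conjugates, of degree at most $T$ in each $U_s$.

The definition includes controlled uses of $U_s$, uses of its transpose, and adaptive strategies with the measurement records kept in $E$. We do not require $F$ to be normalized. It therefore also includes \emph{heralded} preparations, in which the state is kept only if some measurement succeeds; $\|F\|^2$ is then the probability of success. Write $\|F\|_p=(\E\|F\|^p)^{1/p}$, and define the error in an inner product by
\begin{equation}
\Delta(G,F)=\langle G|V^\dagger V|F\rangle-\langle G|F\rangle\,.
\end{equation}

\begin{theorem}\label{thm:main}
Let $F$ and $G$ be $T$-forwards preparations.
\begin{enumerate}
\item[(a)] If $k\geq2$ is even and $\epsilon_k\equiv kT/|B|+\sqrt{k/|B|}\leq1/76$, then
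\begin{equation}\label{eq:main}
\big(\E|\Delta(G,F)|^k\big)^{1/k}\leq152\,\epsilon_k\,\|F\|_{2k}\|G\|_{2k}\,.
\end{equation}
\item[(b)] If $T\leq|B|/6$, then $|\E\,\Delta(G,F)|\leq(12T/|B|)\,\|F\|_2\|G\|_2$.
\item[(c)] If $T<|B|/3$ and $F$ is not identically zero, then $VF$ is not identically zero.
\end{enumerate}
\end{theorem}

When $\|F\|,\|G\|\leq1$, part (a) and Markov's inequality give
\begin{equation}\label{eq:tail}
\Pr\big[\,|\Delta(G,F)|>152e\,\epsilon_k\,\big]\leq e^{-k}\,.
\end{equation}
For a heralded preparation, $\E\,\Delta(F,F)/\|F\|_2^2$ is the mean error of the normalized state given that the herald succeeds. Similarly, $\E|\Delta(F,F)|^k/\|F\|_{2k}^{2k}$ is the $k$th moment of this error given $k$ independent successes. The theorem bounds both, however unlikely success may be.

\subsection{A single time step}

The main work is an estimate for one factor in \eqref{eq:factor}, which we prove for general dimensions. Let $U:A\to O$ be Haar random, where $O=B'\otimes R'$ with $|B'|=b$ and $|R'|=K\geq2$, and put $N=bK$. In this subsection $r$ denotes only the $K$-dimensional partner of $R'$. For $v=\sqrt K\sum_x\langle x|_r\langle x|_{R'}U$, the failure of isometry is measured by
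\begin{equation}\label{eq:X}
X\equiv v^\dagger v-1=U^\dagger YU\,,\qquad Y=K\sum_{x,y}|x\rangle\langle y|_{R'}\otimes|x\rangle\langle y|_r-1\,.
\end{equation}
The operator $X$ is large, with norm $K^2-1$. It nevertheless has small averaged matrix elements between polynomials in $U$.

\begin{lemma}\label{lem:step}
Let $F(U)$ and $G(U)$ take values in $(A\otimes r)^{\otimes k}\otimes E$ and be polynomials of degree at most $D$ in the matrix elements of $U$, without complex conjugates. If $k\geq1$ and $D+k\leq b$, then
\begin{equation}\label{eq:lemma}
\big|\E\langle G|X^{\otimes k}|F\rangle\big|\leq\delta^k\,\|F\|_2\|G\|_2\,,\qquad
\delta=22\left(\frac Db+\sqrt{\frac kb}\right).
\end{equation}
For $k=1$ one may take $\delta=3D/b$.
\end{lemma}

\begin{proof}
Both $X$ and the Haar measure are invariant under $U\to e^{i\theta}U$. Homogeneous components of different degrees are therefore orthogonal and are not mixed by $X^{\otimes k}$. By the Cauchy--Schwarz inequality, it suffices to treat $F$ and $G$ homogeneous of the same degree $D$. Put $p=D+k$ and write
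\begin{equation}
F(U)=\sum_{a,j}U_{a_1j_1}\cdots U_{a_Dj_D}\,f_{a,j}\,.
\end{equation}
We regard $f$ as a vector in $O^{\otimes D}\otimes A^{\otimes p}\otimes r^{\otimes k}\otimes E$. The first $D$ copies of $A$ carry the indices $j$, and the last $k$ belong to the space in which $F$ takes its values. We choose $f$ invariant under permutations of the $D$ pairs $(a_i,j_i)$, and define $g$ from $G$ in the same way.

\emph{The Haar average.} For $p\leq N$, the Weingarten formula \cite{cs} in its Jucys--Murphy form \cite{jucys,zj} reads
\begin{equation}\label{eq:wg}
\E\prod_{i=1}^p\overline{U_{a'_ij'_i}}\,U_{a_ij_i}=\sum_{\pi\in S_p}\langle a'|\pi|a\rangle\,\langle j'|\pi\,\Omega_p^{-1}|j\rangle\,,\qquad
\Omega_p=\prod_{i=1}^p(N+J_i)\,.
\end{equation}
Permutations act on tensor factors, and $J_i=\sum_{h<i}(h\,i)$ is a sum of transpositions. The $J_i$ are commuting Hermitian operators with $\|J_i\|\leq i-1$, and $\Omega_p$ commutes with all of $S_p$. From now on the $\Omega$'s act on the copies of $A$. Applying \eqref{eq:wg} with $D$ in place of $p$ and using the symmetry of $f$ gives
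\begin{equation}\label{eq:normF}
\|F\|_2^2=D!\,\langle f|\Omega_D^{-1}|f\rangle\,.
\end{equation}
Applying it with the $k$ further factors of $U$ in \eqref{eq:X} gives
\begin{equation}\label{eq:sum}
\E\langle G|X^{\otimes k}|F\rangle=\sum_{\pi\in S_p}\langle g|Z_\pi\otimes\pi_A\Omega_p^{-1}|f\rangle\,,\qquad
Z_\pi=\tr_{O_{D+1}\cdots O_p}\!\big(\pi_O\,\tilde Y_{D+1}\cdots\tilde Y_p\big)\,.
\end{equation}
The operator $Z_\pi$ acts on $O^{\otimes D}\otimes r^{\otimes k}$. Each $\tilde Y_i$ acts on $O_i$ and its own copy of $r$, and is the partial transpose of $Y$ on $O$. The transpose arises because the primed row index in \eqref{eq:wg} is contracted with the row index of $Y$. Explicitly,
\begin{equation}
\tilde Y=K\,\mathrm{SWAP}_{R'r}-1\,,\qquad\|\tilde Y\|\leq K+1\,.
\end{equation}

\emph{Removing the symmetry.} By the symmetry of $f$, the summand in \eqref{eq:sum} is unchanged under $\pi\to\pi\sigma$ with $\sigma\in S_D$. Call the labels $1,\dots,D$ old and the other $k$ labels new. Deleting the new labels from the cycles of $\pi$ leaves a permutation $\pi'\in S_D$, and $(\pi\sigma)'=\pi'\sigma$. Each coset $\pi S_D$ thus contains exactly one element with $\pi'=1$, that is, with at most one old label in each cycle. We restrict the sum to these elements and multiply by $D!$.

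\emph{Bounding one term.} Since $\Omega_p$ commutes with $\pi_A$, each term is at most $\|Z_\pi\|\,\|\Omega_p^{-1/2}g\|\,\|\Omega_p^{-1/2}f\|$ in absolute value. Each of the $k$ factors of $\Omega_p$ that is absent from $\Omega_D$ is at least $N-p+1\geq(K-1)b$. Together with \eqref{eq:normF}, this gives
\begin{equation}\label{eq:Zsum}
\big|\E\langle G|X^{\otimes k}|F\rangle\big|\leq\frac{\|F\|_2\|G\|_2}{[(K-1)b]^k}\sum_{\pi:\,\pi'=1}\|Z_\pi\|\,.
\end{equation}

The operator $Z_\pi$ is a tensor product over the cycles of $\pi$. A cycle with one old label $h$ and $j$ new labels contributes a product of $j$ operators $\tilde Y$ acting on $O_h$ and the corresponding copies of $r$. Its norm is at most $(K+1)^j$.

A cycle with $j$ new labels and no old label contributes the trace over $O$ of such a product. The trace over $B'$ gives a factor $b$. Expand the rest in products of swaps. The trace over $R'$ of a nonempty product of swaps is a permutation of copies of $r$, and the trace of the empty product is $K$. For $j=1$ the two terms cancel and the contribution vanishes. For $j\geq2$ its norm is at most
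\begin{equation}
b\big[(K+1)^j-1+K\big]\leq b(K+2)^j\,.
\end{equation}

\emph{Counting.} For $k=1$, only the $D$ transpositions of the new label with an old one survive. The coefficient in \eqref{eq:Zsum} is then at most $D(K+1)/[(K-1)b]\leq3D/b$, as claimed.

In general $\sum_\pi\|Z_\pi\|\leq(K+2)^kQ$, where $Q$ counts the permutations with $\pi'=1$ and no new fixed point, with a weight $b$ for each cycle made only of new labels. Such a permutation attaches an ordered list of new labels to each old label, and arranges the remaining new labels in cycles of length at least two. Hence $Q/k!$ is the coefficient of $z^k$ in
\begin{equation}
(1-z)^{-D}\exp\Big(b\sum_{j\geq2}\frac{z^j}{j}\Big)\,.
\end{equation}
This series has nonnegative coefficients and is at most $e^{2Dz+bz^2}$ for $0<z\leq1/2$. Choose $z=k/\Lambda$ with $\Lambda=2D+2\sqrt{kb}$. Then $z\leq1/2$ because $k\leq b$, and $2Dz+bz^2\leq k$. It follows that $Q\leq k!\,z^{-k}e^k\leq(e\Lambda)^k$. Finally $(K+2)/(K-1)\leq4$, so the coefficient in \eqref{eq:Zsum} is at most $(4e\Lambda/b)^k$. Since $8e<22$, this proves \eqref{eq:lemma}.
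\end{proof}

\subsection{Composing the time steps}\label{sec:compose}

The state that enters a given step has already been post-selected at all earlier steps, and its norm can be exponentially large for atypical dynamics. It is still a polynomial of low degree in the next unitary, and this is all that the lemma requires.

\begin{proof}[Proof of theorem~\ref{thm:main}]
Define $F_s=v_s\cdots v_0\hat U^\dagger F$, define $G_s$ likewise, and let $X_s=v_s^\dagger v_s-1$. Then $F_0$ and $G_0$ have the same norms and inner product as $F$ and $G$, and
\begin{equation}
\Delta(G,F)=\sum_{s=1}^t\Delta_s\,,\qquad\Delta_s=\langle G_{s-1}|X_s|F_{s-1}\rangle\,.
\end{equation}
None of $v_0,\dots,v_{s-1}$ involves $U_s$, so $F_{s-1}$ and $G_{s-1}$ have degree at most $T$ in $U_s$. For even $k$,
\begin{equation}\label{eq:copies}
|\Delta_s|^k=\big\langle G_{s-1}^{\otimes k/2}\otimes F_{s-1}^{\otimes k/2}\big|X_s^{\otimes k}\big|F_{s-1}^{\otimes k/2}\otimes G_{s-1}^{\otimes k/2}\big\rangle\,.
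\end{equation}
Hold the other unitaries fixed and apply lemma~\ref{lem:step} to $U_s$, with $D=kT$, $K=q^2$ and $b=b_s$. The condition $\epsilon_k\leq1/76$ ensures $k(T+1)\leq|B|\leq b_s$. Averaging over the other unitaries and using Cauchy--Schwarz, we obtain
\begin{equation}\label{eq:onestep}
(\E|\Delta_s|^k)^{1/k}\leq\delta_s\|F_{s-1}\|_{2k}\|G_{s-1}\|_{2k}\,,\qquad\delta_s=22\left(\frac{kT}{b_s}+\sqrt{\frac k{b_s}}\right).
\end{equation}
When $G=F$ we have $\|F_s\|^2=\|F_{s-1}\|^2+\Delta_s$. Minkowski's inequality then gives $\|F_s\|_{2k}^2\leq(1+\delta_s)\|F_{s-1}\|_{2k}^2$, and the same holds for $G$. Summing \eqref{eq:onestep} over $s$ yields
\begin{equation}\label{eq:product}
(\E|\Delta(G,F)|^k)^{1/k}\leq\Big[\prod_{s=1}^t(1+\delta_s)-1\Big]\|F\|_{2k}\|G\|_{2k}\,.
\end{equation}
Since $b_s\geq2^{t-s}|B|$, the $\delta_s$ are dominated by geometric series and $\sum_s\delta_s\leq76\epsilon_k\leq1$. Part (a) follows from $e^x-1\leq2x$ for $0\leq x\leq1$.

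For part (b), the case $k=1$ of the lemma gives $|\E\Delta_s|\leq(3T/b_s)\|F_{s-1}\|_2\|G_{s-1}\|_2$. The same summation applies, now with $\sum_s3T/b_s\leq6T/|B|$. This inequality also gives $\|F_s\|_2^2\geq(1-3T/b_s)\|F_{s-1}\|_2^2$, which proves part (c).
\end{proof}

The constants in the lemma do not depend on $K$. Equation~\eqref{eq:product} therefore holds for any schedule of accretion and emission with $k(T+1)\leq\min_sb_s$, including the model of \cite{kp} in which all the radiation is emitted at once.

\subsection{The bound is optimal}

Take $\alpha=\hat U|i\rangle|x\rangle_r$ with $|i\rangle$ and $|x\rangle$ computational basis states, and let $Z=\|V\alpha\|^2$. At each step, $U_s$ sends the incoming vector to a uniformly random direction, which is then projected onto one value of the radiation. Thus $Z=\prod_sK\beta_s$ with $K=q^2$, where the $\beta_s$ are independent beta variables with parameters $b_s$ and $(K-1)b_s$. For integers $0\leq j\leq|B|$, their moments give
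\begin{equation}\label{eq:beta}
\frac{\E Z^{j+1}}{\E Z^j}=\prod_{s=1}^t\left(1+\frac{(K-1)j}{Kb_s+j}\right)\geq1+\frac{3j}{5|B|}\,.
\end{equation}
With $j=1$, the variance of $Z$ is at least $3/(5|B|)$. The term $|B|^{-1/2}$ is therefore present already at $T=0$.

Now let the experimenter evaporate $T$ black holes from the input $|i\rangle$. She keeps them in the reference if every one of them emits the string $x$, and then prepares $\alpha$. Up to a constant, this is the $T$-forwards preparation $F=\alpha\otimes(V\alpha)^{\otimes T}$, with $\|F\|^2=Z^T$ and $\Delta(F,F)=Z^T(Z-1)$. Jensen's inequality and \eqref{eq:beta} with $j=kT\leq|B|$ give
\begin{equation}
\frac{(\E|\Delta(F,F)|^k)^{1/k}}{\|F\|_{2k}^2}\geq\frac{\E\,Z^{kT}(Z-1)}{\E\,Z^{kT}}\geq\frac{3kT}{5|B|}\,.
\end{equation}
This matches the term $kT/|B|$ in part (a). Equation~\eqref{eq:beta} with $j=T$ matches part (b).

Part (c) is also optimal up to a constant. Suppose $|\ell||r|>|B|$, and choose orthonormal vectors $\alpha_0,\dots,\alpha_{|B|}$ in $\ell r$. The matrix with columns $V\alpha_i$ has entries linear in each $U_s$. Let $\rho\leq|B|$ be its rank over the field of rational functions of the matrix elements. Cramer's rule gives a relation $\sum_ic_iV\alpha_i=0$, in which each $c_i$ is zero or a signed $\rho\times\rho$ minor, and not all vanish.

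A nonzero polynomial in the matrix elements cannot vanish identically on the unitary groups. Hence $F=\sum_ic_i\alpha_i$ is a nonzero $|B|$-forwards preparation with $VF=0$. It is linear in the tensor product of $\rho$ copies of the Choi state of each $U_s$, so it can be heralded. Exact null states thus first become available after between $|B|/3$ and $|B|$ runs.

\section{Time reversal and complexity}\label{sec:complexity}

So far the experimenter could use the dynamics but knew nothing else about it. We now let her choose her circuit with full knowledge of the $U_s$. What limits her is then the size of the circuit.

\subsection{Circuits chosen with knowledge of the dynamics}

Suppose that $\ell rE$ consists of $n$ qudits. Let $\mathcal S(C,T)$ be the set of states made from $|0\cdots0\rangle$ by at most $C$ gates. A gate may be an arbitrary two-qudit unitary, the operator $\hat U$ on the interior, or one of the $U_s$ applied to any qudits. Each $U_s$ may be used at most $T$ times.

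\begin{corollary}\label{cor:uniform}
Let the dynamics be as in section~\ref{sec:forwards}, and put $M=Cn_0\log n$. There is a constant $c$, depending only on $q$, such that with probability at least $1-e^{-M}$,
\begin{equation}\label{eq:uniform}
\sup_{F,G\in\mathcal S(C,T)}|\Delta(G,F)|\leq c\left(\frac{MT}{|B|}+\sqrt{\frac M{|B|}}\right),
\end{equation}
provided that the right side is at most one.
\end{corollary}

\begin{proof}
For $c$ large the proviso implies $C\leq|B|$. Replace each two-qudit gate by the nearest element of a fixed $\varepsilon$-net in operator norm, with $\varepsilon=(2C|r|^2|B|)^{-1}$. Each state moves by at most $C\varepsilon$, so by \eqref{eq:basic} the error $\Delta$ changes by at most $1/|B|$.

The net can be chosen with at most $(1+2/\varepsilon)^{2q^4}$ elements, and $\log(1/\varepsilon)=O(n_0)$. Each $U_s$ can be placed in at most $n^{n_0+1}$ ways. There are thus at most $e^{c_1M}$ pairs of discretized circuits, with $c_1$ depending only on $q$. Each such circuit is a normalized $T$-forwards preparation. Apply \eqref{eq:tail}, with $k$ the least even integer above $(c_1+1)M$, and take a union bound.
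\end{proof}

If $C$, $T$, $n$ and $n_0$ are subexponential in $\log|B|$, the error is $|B|^{-1/2+o(1)}$. PHEVA's protection of subexponential states therefore holds for the backwards-forwards map. It requires nothing of $\hat U$ except independence from the fundamental dynamics.

The square root in \eqref{eq:uniform} cannot be improved for any dynamics, by the argument behind the Welch bound \cite{welch}. Let $\mu=|\ell||r|\geq2|B|$ and $H=V^\dagger V-1$. Since $V^\dagger V$ has trace $\mu$ and rank at most $|B|$, we have $\tr H^2\geq\mu^2/|B|-\mu$. A random $d\times d$ principal submatrix of $H$ contains each entry with probability at least $d(d-1)/\mu^2$. Its mean squared Hilbert--Schmidt norm is therefore at least $d(d-1)/(2|B|)$, and some superposition of $d$ basis states has
\begin{equation}
|\Delta(F,F)|\geq\sqrt{\frac{d-1}{2|B|}}\,.
\end{equation}
Such a state can be prepared by $d$ two-level rotations, each costing $O(n_0)$ gates with $O(n_0)$ ancillas. This matches \eqref{eq:uniform} at $T=0$ up to a factor $O(n_0\sqrt{\log n})$.

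\subsection{One time-reversed run}\label{sec:reverse}

By a time-reversed run we mean one use of each of the complex conjugates $\overline U_0,\dots,\overline U_t$. For evolution by a real Hamiltonian, conjugation is the same as reversing the sign of time. Nothing in this subsection is random, and both $W$ and $\hat U$ are arbitrary.

We will show that such a run defeats every reasonable holographic map, so let $\cV:\ell r\Ro\to B\Ro$ be any linear map. It need not act trivially on the radiation. We ask only how well it reproduces the simplest exterior interaction, in which a generalized Pauli operator $P$ is applied to $\Ro$ at time $t$. The result is $P\hat W|i\rangle$ in the effective description and $PW|i\rangle$ in the fundamental one. Averaging over the $|r|^2$ Pauli operators and a basis of $I$, define
\begin{equation}
\mathcal F=\frac1{|\ell||r|^2}\sum_{P,i}\langle i|W^\dagger P^\dagger\,\cV\,P\hat W|i\rangle\,.
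\end{equation}
If $\cV P\hat W|i\rangle$ agrees with $PW|i\rangle$ up to a root mean square error $\varepsilon$, then $|\mathcal F|\geq1-\varepsilon$.

The vectors $P\hat W|i\rangle$ form an orthonormal basis of $\ell r\Ro$. Equation~\eqref{eq:basic} shows that $\tilde V\equiv V\otimes1_{\Ro}$ sends each of them to $PW|i\rangle$. The backwards-forwards map in post-selection form is thus the \emph{only} linear map that is exactly equivariant in the presence of these interactions. For a general map we find
\begin{equation}\label{eq:fid}
\mathcal F=\frac{\tr(\cV\tilde V^\dagger)}{|\ell||r|^2}\,.
\end{equation}

\begin{theorem}\label{thm:reverse}
Let $t\geq n_0/3$, so that $|\Ro|\geq|B|$. For every linear map $\cV$ there is a normalized state $\chi$ of $\ell r\Ro$ with
\begin{equation}\label{eq:amplify}
\|\cV\chi\|^2\geq|\mathcal F|^2\,\frac{|\ell||r|}{|B|}\geq|\mathcal F|^2\,q^{n_0/3}\,.
\end{equation}
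It can be prepared without ancillas or heralding, using one time-reversed run on the state $|\overline\psi\rangle_f$, one use of $\hat U$, and $O(n_0)$ two-qudit gates.
\end{theorem}

\begin{proof}
Prepare maximally entangled pairs between the $m_0+t$ qudits of $I$, which we identify with $\ell$, and an equal number of qudits of $r\Ro$. Prepare $|\overline\psi\rangle_f$ on $n_0-m_0$ further qudits of $r\Ro$. These fit because $n_0+t\leq4t$. Run the conjugate dynamics on these $n_0+t$ qudits. Move the emitted radiation into $r$ and the remaining black hole into part of $\Ro$, and then apply $\hat U$. By \eqref{eq:V}, the result is
\begin{equation}
\chi_0=\frac1{\sqrt{|\ell|}}\sum_{i,x,y}\overline{\langle y,x|W|i\rangle}\;\hat U|i\rangle|x\rangle_r\otimes|y,0\rangle_{\Ro}
=\frac1{\sqrt{|\ell||r|}}\sum_yV^\dagger|y\rangle\otimes|y,0\rangle_{\Ro}\,,
\end{equation}
where $y$ runs over a basis of $B$.

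The reduced state of $\chi_0$ on $\ell r$ is $V^\dagger V/(|\ell||r|)$. Applying a uniformly random Pauli operator to $\Ro$ therefore gives the density matrix $\tilde V^\dagger\tilde V/(|\ell||r|^2)$. The operator $\cV\tilde V^\dagger$ acts on a space of dimension $|B||r|$, so Cauchy--Schwarz and \eqref{eq:fid} give
\begin{equation}
\frac1{|r|^2}\sum_P\|\cV P\chi_0\|^2=\frac{\|\cV\tilde V^\dagger\|_\text{HS}^2}{|\ell||r|^2}\geq\frac{|\tr(\cV\tilde V^\dagger)|^2}{|B||\ell||r|^3}=|\mathcal F|^2\,\frac{|\ell||r|}{|B|}\,.
\end{equation}
Take $\chi=P\chi_0$ for a $P$ that does at least as well as the average. The last inequality in \eqref{eq:amplify} follows from $|\ell||r|/|B|=q^{m_0+4t-n_0}$.
\end{proof}

Normalizing the encoded states does not remove the problem. Suppose that $\cV$ preserves the norm of $\hat W|i\rangle$, and put $\kappa=\|\cV\chi\|^2$. With one reference qubit, the two states $(|0\rangle\hat W|i\rangle\pm|1\rangle\chi)/\sqrt2$ are orthogonal. Their normalized images have overlap $(1-\kappa)/(1+\kappa)$, and so represent almost the same physical state.

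Conjugating every gate of a circuit does not change its size. The complexity of $\chi$ is therefore at most that of $W$, plus that of $\hat U$, plus $O(n_0)$. \emph{If the dynamics in both descriptions has polynomial complexity, then after the Page time no linear holographic map preserves the norms of all polynomial-complexity states, unless $|\mathcal F|$ is exponentially small.} This is consistent with \cite{pheva}, where the Haar random unitary has exponential complexity. It is also consistent with \cite{kp}, where the infaller's operations are not chosen with knowledge of the pseudorandom dynamics.

\subsection{Efficient fundamental dynamics}

Protection does hold nearly up to the complexity of the dynamics. To see this, recall that an ensemble $\nu$ is a $p$-design with relative error $\varepsilon$ if its $p$-fold twirl lies between $1-\varepsilon$ and $1+\varepsilon$ times the Haar twirl, in the completely positive order. The same ordering then holds for the Choi operators of the twirls. For any homogeneous vector-valued polynomial $\Phi(U)$ of degree $p$, it follows that
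\begin{equation}\label{eq:design}
\big|\E_\nu\|\Phi\|^2-\E\|\Phi\|^2\big|\leq\varepsilon\,\E\|\Phi\|^2\,.
\end{equation}
Lower degrees are included by tensoring $\Phi$ with copies of $U|0\rangle$.

In the setting of lemma~\ref{lem:step}, let $F$ be homogeneous of degree $D$, with $D+k\leq p$ and $k\geq2$. Split $Y^{\otimes k}=Y_+-Y_-$ into positive and negative parts, and apply \eqref{eq:design} to $Y_\pm^{1/2}U^{\otimes k}F$ and to $F$. Since $\|Y\|\leq K^2$, we obtain
\begin{equation}
\big|\E_\nu\langle F|X^{\otimes k}|F\rangle\big|\leq\frac{\delta^k+\varepsilon K^{2k}}{1-\varepsilon}\,\E_\nu\|F\|^2\,.
\end{equation}
For $\varepsilon\leq(K^2\sqrt b)^{-k}$ the coefficient is at most $4\delta^k\leq(2\delta)^k$. The form on the left is Hermitian, so the bound extends to two different polynomials of degree $D$.

The states in $\mathcal S(C,T)$ are homogeneous in each $U_s$, and the two vectors in \eqref{eq:copies} have equal degree. The argument of section~\ref{sec:compose} thus goes through with each $\delta_s$ doubled. We conclude that corollary~\ref{cor:uniform} holds, with a larger $c$, when the $U_s$ are drawn independently from designs of order $k(T+1)$ and relative error $e^{-c_2kn_0}$. Here $k=O(M)$ is the integer chosen in its proof, and $c_2$ depends only on $q$.

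Now take $q=2$ and $|\psi\rangle_f=|0\cdots0\rangle$. Let each $U_s$ be an independent circuit of $L$ Haar random gates on randomly chosen pairs of qubits. Chen et al.\ \cite{chen} proved that such a circuit on $w\geq2$ qubits is a $p$-design with relative error $\varepsilon$ after $O\big(w(wp+\log\frac1\varepsilon)\log^4p\big)$ gates, for $p$ up to a constant times $2^{2w/5}$. In our case $|B|\leq2^w\leq2^{n_0+1}$, so $O(n_0^2\,p\log^4p)$ gates suffice for $p=k(T+1)$. Combining this with theorem~\ref{thm:reverse} gives the following.

\begin{corollary}\label{cor:circuits}
For this dynamics with $2\leq L\leq|B|^{2/5}$, there are absolute constants $c_3,c_4>0$ such that:
\begin{enumerate}
\item[(a)] If $(T+1)\,C\leq c_3L/(n_0^3\log n\log^4L)$, then with probability at least $1-e^{-M}$ all $F,G\in\mathcal S(C,T)$ satisfy $|\Delta(G,F)|\leq c_4\sqrt{L/|B|}$.
\item[(b)] If $t\geq n_0/3$ and $C\geq c_4n_0L$, then for every realization of the dynamics and every linear map $\cV$, some state in $\mathcal S(C,0)$ satisfies \eqref{eq:amplify}.
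\end{enumerate}
\end{corollary}

Up to polynomial factors in $n_0$ and logarithms, the complexity at which the code breaks down is the complexity of the fundamental dynamics.

\subsection{Unitarity and computational complexity}

We finally return to the two questions of Kim and Preskill \cite{kp}. The work of \cite{dh1} settles them for interactions that are included in $\hat U$. Theorem~\ref{thm:main} settles them approximately for further interactions that the map does not undo, even when these use the fundamental dynamics. We take the $U_s$ to be Haar random again.

First, let $\mathcal O$ be a unitary on $\ell rE$ built with $T$ forwards runs, with any reference qudits starting in a fixed state. Consider the $S$-matrix $S=V\mathcal O\hat W$ on a fixed $d$-dimensional space of inputs. For each unit input $\phi$, the state $\mathcal O\hat W\phi$ is a normalized $T$-forwards preparation. The unit sphere has a $1/4$-net of at most $9^{2d}$ points, and the norm of a Hermitian operator is at most twice its largest absolute expectation value on this net. If $\epsilon_{6d}\leq1/76$, then \eqref{eq:tail} with $k=6d$ gives
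\begin{equation}
\|S^\dagger S-1\|\leq304e\left(\frac{6dT}{|B|}+\sqrt{\frac{6d}{|B|}}\right)
\end{equation}
with probability at least $1-e^{-d}$.

Second, let a computation produce a normalized $T$-forwards preparation $F$, and let its answer be read from a projector $\Pi$ on the reservoir. It accepts with probability $\|\Pi F\|^2$ in the effective description, and with probability $\|V\Pi F\|^2/\|VF\|^2$ after post-selection. Both $F$ and $\Pi F$ obey \eqref{eq:tail}, so the two probabilities differ by $O(\epsilon_k)$ except with probability $2e^{-k}$. Taking $k$ proportional to the length of the input covers all inputs at once. As long as $\epsilon_k$ is small, any bounded-error decision obtained with the help of the post-selection is also obtained by the same circuit without it.

\section{Conclusion}\label{sec:conc}

We have extended the guarantees of the backwards-forwards map from dynamically generated states, and from generic states fixed in advance, to all states that can be prepared with far fewer than $|B|$ forwards runs of the black hole dynamics. The error has optimal order, and the interior interactions are unrestricted apart from being independent of the fundamental dynamics. The mechanism is that forwards runs produce polynomials in $U_s$ without complex conjugates, and the operator that measures the failure of isometry is almost invisible on such polynomials.

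We have also found the limit of this protection. One time-reversed run produces an exponentially amplified state for any linear map that represents the radiation correctly. When the dynamics is efficient and known, that run can be simulated efficiently. A non-isometric code with realistic dynamics must therefore rely on the observer's inability to reverse the dynamics, since a polynomial bound on complexity is not enough.

Several questions remain. Our examples attaining the term $T/|B|$ are heralded, and preparations that must succeed with certainty may need more runs. The state in theorem~\ref{thm:reverse} is amplified rather than annihilated, and we do not know whether time-reversed runs give efficient access to null states. Finally, all of our results concern a qudit model without energy conservation or spatial locality. It would be valuable to know whether the distinction between forwards and time-reversed runs persists for evolution by a fixed Hamiltonian.

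\begin{thebibliography}{99}

\bibitem{hawking} S.~W.~Hawking, \emph{Particle creation by black holes}, Commun.\ Math.\ Phys.\ \textbf{43} (1975) 199.

\bibitem{maldacena} J.~M.~Maldacena, \emph{The large $N$ limit of superconformal field theories and supergravity}, arXiv:hep-th/9711200.

\bibitem{adh} A.~Almheiri, X.~Dong and D.~Harlow, \emph{Bulk locality and quantum error correction in AdS/CFT}, arXiv:1411.7041.

\bibitem{dh1} O.~DeWolfe and K.~Higginbotham, \emph{Non-isometric codes for the black hole interior from fundamental and effective dynamics}, JHEP \textbf{09} (2023) 068, arXiv:2304.12345.

\bibitem{pheva} C.~Akers, N.~Engelhardt, D.~Harlow, G.~Penington and S.~Vardhan, \emph{The black hole interior from non-isometric codes and complexity}, arXiv:2207.06536.

\bibitem{kp} I.~H.~Kim and J.~Preskill, \emph{Complementarity and the unitarity of the black hole $S$-matrix}, arXiv:2212.00194.

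\bibitem{dh2} O.~DeWolfe and K.~Higginbotham, \emph{Bulk reconstruction and non-isometry in the backwards-forwards holographic black hole map}, JHEP \textbf{06} (2024) 126, arXiv:2311.12921.

\bibitem{kar} A.~Kar, \emph{Non-isometric quantum error correction in gravity}, arXiv:2210.13476.

\bibitem{ye} L.~Yang and N.~Engelhardt, \emph{The complexity of learning (pseudo)random dynamics of black holes and other chaotic systems}, arXiv:2302.11013.

\bibitem{wx} C.~Waddell and M.~Xu, \emph{Black holes as black boxes: a query lower bound on python's lunch decoding}, arXiv:2611.21723.

\bibitem{cm} E.~Cochran and A.~Mantri, \emph{Black hole radiation decoding in the Haar random oracle model}, arXiv:2610.07124.

\bibitem{yk} B.~Yoshida and A.~Kitaev, \emph{Efficient decoding for the Hayden--Preskill protocol}, arXiv:1710.03363.

\bibitem{twz} E.~Tang, J.~Wright and M.~Zhandry, \emph{Conjugate queries can help}, arXiv:2510.07622.

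\bibitem{sy} A.~She and H.~Yuen, \emph{Unitary property testing lower bounds by polynomials}, arXiv:2210.05885.

\bibitem{cs} B.~Collins and P.~\'Sniady, \emph{Integration with respect to the Haar measure on unitary, orthogonal and symplectic group}, Commun.\ Math.\ Phys.\ \textbf{264} (2006) 773.

\bibitem{jucys} A.-A.~A.~Jucys, \emph{Symmetric polynomials and the center of the symmetric group ring}, Rep.\ Math.\ Phys.\ \textbf{5} (1974) 107.

\bibitem{zj} P.~Zinn-Justin, \emph{Jucys--Murphy elements and Weingarten matrices}, Lett.\ Math.\ Phys.\ \textbf{91} (2010) 119.

\bibitem{welch} L.~R.~Welch, \emph{Lower bounds on the maximum cross correlation of signals}, IEEE Trans.\ Inf.\ Theory \textbf{20} (1974) 397.

\bibitem{chen} C.-F.~Chen, J.~Haah, J.~Haferkamp, Y.~Liu, T.~Metger and X.~Tan, \emph{Incompressibility and spectral gaps of random circuits}, arXiv:2406.07478.

\end{thebibliography}

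\end{document}
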